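\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[1]{\langle#1\rangle}
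\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Analyticity for stationary RBM]{Analytic dependence on parameters for the stationary distribution of reflected Brownian motion in a convex polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stationary distribution of a reflected Brownian motion (RBM) is determined by the covariance matrix, the drift and the directions of reflection, but it is rarely known in closed form. For simple cones with a Lipschitz Skorokhod map, Lipshutz and Ramanan proved that stationary expectations of $C^1$ functions are differentiable almost everywhere along smooth curves of parameters. We prove that the stationary density is a real analytic function of all the parameters, with values in an exponentially weighted $L^1$ space. The result holds in any convex polyhedron, for all directions of reflection allowed by the Dai--Williams existence theorem, near every parameter at which the RBM is exponentially recurrent. In an orthant it covers every completely-$\mathcal S$ reflection matrix under the Dupuis--Williams stability condition, and hence every positive recurrent RBM in dimension at most three. It follows that the sensitivity formula of Lipshutz and Ramanan holds at every parameter. A planar example shows that positive recurrence alone does not give even H\"older dependence. The proof rests on weighted second derivative estimates for the Poisson equation near the edges of the polyhedron.
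\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Queueing networks in heavy traffic and systems of competing particles lead to reflected Brownian motions (RBMs) in convex polyhedra, and the quantities of interest are often stationary expectations. These depend on a parameter $\theta=(a,b,R)$, made up of the covariance matrix, the drift and the directions of reflection. Since $\theta$ is estimated from data or chosen by a designer, one would like to know how regular the stationary distribution $\pi_\theta$ is as a function of $\theta$.

Lipshutz and Ramanan \cite{LR21} studied this question in a simple cone, under conditions that make the Skorokhod map Lipschitz. They showed that along a smooth curve $\alpha\mapsto\theta(\alpha)$, and for $f$ with bounded continuous gradient, $\pi_{\theta(\alpha)}(f)$ is differentiable at almost every $\alpha$. They expressed the derivative through the stationary law of the RBM and its pathwise derivative. Their method needs a pathwise construction of the RBM, whereas for general directions of reflection only weak existence and uniqueness are available.

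In this work we perturb the Poisson equation instead. The difficulty is that a change in $a$ or $R$ changes the highest order terms of an oblique derivative problem whose solutions are singular at the edges of the polyhedron, and the RBM may hit these edges. We therefore need a weight that is large enough to dominate the derivatives of solutions, and small enough to be integrable along the RBM and its local times. The first requirement bounds the exponent of the weight at each edge from above, and the second bounds it from below. The key step (Proposition \ref{prop:gap}) shows that the two bounds always leave an open interval. The stationary distribution is then given by a convergent Neumann series.

Our main results are:
\begin{itemize}
\item real analyticity of $\theta\mapsto\pi_\theta$ in a weighted total variation norm on the set of exponentially recurrent parameters, which is open, with formulas for the derivatives (Section \ref{sec:analytic});
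\item validity of the formula of \cite{LR21} at every parameter (Section \ref{sec:pathwise});
\item a counterexample when only positive recurrence is assumed (Section \ref{sec:sharp}).
\end{itemize}
Some questions remain. Our counterexample is not in a cone, and we do not know whether positive recurrence suffices in an orthant of dimension four or more. We also give no explicit radius of convergence, and we do not treat state-dependent coefficients.

\subsection{Prior results}

The closest result is \cite[Theorem 3.8]{LR21}, described above, which builds on the pathwise differentiability proved in \cite{LR19}. Earlier, Dieker and Gao \cite{DG} considered perturbations of the drift in one direction, for Harrison--Reiman reflection matrices. For unconstrained diffusions, Kushner and Yang \cite{KY} treated the drift by a change of measure, a method that does not reach the covariance or the directions of reflection. More recently, Lu and Zhu \cite{LZ} used the pathwise theory to prove a uniqueness theorem for the basic adjoint relationship in the Harrison--Reiman class. They also showed that the resolvent need not be $C^2$ up to the edges. The inward translation in Proposition \ref{prop:ito} is similar to their one-sided smoothing.

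Several of our tools have a long history. Perturbing a stationary distribution through the Poisson equation goes back to Schweitzer \cite{Sch}; see also \cite{GM,PV}. Weighted spaces with an exponent for each edge are standard in the elliptic theory of polyhedral domains \cite{MR}, where the admissible exponents are determined by spectral problems. Oblique derivative problems are treated in \cite{Lie}. For RBM in a wedge the exponents are explicit \cite{VW}. The behavior of RBM near a vertex was analyzed in \cite{KwW,TW,DW,CK} in order to prove uniqueness in law, and the contraction of ratios in Lemma \ref{lem:gain} is in the spirit of those works and of the boundary Harnack principle.

\subsection{Outline of the paper}

Section \ref{sec:rbm} defines the RBM and Section \ref{sec:main} states the results. Section \ref{sec:local} contains local estimates, including a Harnack inequality. In Section \ref{sec:cone} we find the exponents attached to an edge, and in Section \ref{sec:weighted} we combine them into weighted estimates. Analyticity is proved in Section \ref{sec:proof}, the pathwise formula in Section \ref{sec:proofpath}, and the counterexample in Section \ref{sec:example}. A regularity lemma at a single face is proved in the Appendix.

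\subsection{Notation}

The RBM lives in a polyhedron $G\subset\R^J$ with interior $G^\circ$. Balls and open sets are relative to the polyhedron under discussion, so $B(x,r):=\{y\in G:|y-x|<r\}$. We write $\tau_O$ for the exit time from $O$, and $\tau(x,r):=\tau_{B(x,r)}$. The oscillation of a function over a set is denoted by $\osc$. We fix $p\in(J,\infty)$. Positive constants $c$ and $C$ may change from line to line and may depend on $G$, $p$ and the parameter of the RBM. We write $u\asymp v$ if $cv\le u\le Cv$.

\section{Reflected Brownian motion in a convex polyhedron}\label{sec:rbm}

\subsection{Admissible parameters}

Let $\I:=\{1,\dots,N\}$ with $N\ge1$, let $\ell_i$, $i\in\I$, be affine functions on $\R^J$ whose gradients $n_i$ are unit vectors, and let
\[
G:=\{x\in\R^J:\ell_i(x)\ge0\text{ for all }i\in\I\}.
\]
We assume that $G^\circ\ne\emptyset$ and that no inequality is redundant. Set
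\[
F_i:=G\cap\{\ell_i=0\},\qquad \I(x):=\{i:x\in F_i\},\qquad \N:=\{x\in G:|\I(x)|\ge2\}.
\]
A parameter $\theta=(a,b,R)$ consists of a symmetric $J\times J$ matrix $a$, a vector $b\in\R^J$ and a $J\times N$ matrix $R$ with columns $d_1,\dots,d_N$.

\begin{defn}\label{def:adm}
The parameter $\theta$ is \emph{admissible} if $a$ is positive definite and, for each $x\in\partial G$, the matrix $(\ip{n_i,d_j})_{i,j\in\I(x)}$ and its transpose each map some vector with positive entries to a vector with positive entries.
\end{defn}

Admissible parameters form an open set. For $I=\I(x)\neq\emptyset$, admissibility provides a combination $\eta_I$ of the $n_i$, $i\in I$, with positive coefficients, such that
\begin{equation}\label{eq:eta}
\ip{\eta_I,d_j}>0,\qquad j\in I.
\end{equation}
In an orthant, the condition on $R$ says that $R$ is completely-$\mathcal S$, which is necessary for the RBM to exist \cite{RW,TW}.

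\begin{defn}\label{def:rbm}
An \emph{RBM} with parameter $\theta$ started at $x\in G$ is a continuous adapted $G$-valued process $Z=x+X+RL$ on a filtered probability space. Here $X$ is a Brownian motion for the filtration, with $X(0)=0$, drift $b$ and covariance $a$. Each $L_i$ is continuous, adapted and nondecreasing, starts at $0$, and increases only when $Z\in F_i$.
\end{defn}

\begin{theorem}[{\cite[Theorem 1.3]{DW}}]
If $\theta$ is admissible, then an RBM exists for each starting point and the law of $(Z,L)$ is unique. These laws define a Feller continuous strong Markov family.
\end{theorem}

We write $\P_x$, $\E_x$ and $P_t$ for the laws, expectations and semigroup, with a superscript $\theta$ when needed. By uniqueness, the law of the RBM stopped on leaving a ball depends only on the faces that meet the ball. We set
\[
\A_\theta u:=\tfrac12\tr(aD^2u)+\ip{b,\nabla u},\qquad
\cL_\theta u:=\big(\A_\theta u,\ip{d_1,\nabla u},\dots,\ip{d_N,\nabla u}\big).
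\]
Note that $\cL_\theta$ is linear in $\theta$.

\subsection{Exponential recurrence}

\begin{defn}
Let $\cE$ be the set of admissible $\theta$ for which there are a compact set $D\subset G$ and $\kappa>0$ such that the hitting time $T_D$ of $D$ satisfies $\E_x e^{\kappa T_D}<\infty$ for all $x\in G$. We call such parameters \emph{exponentially recurrent}.
\end{defn}

\begin{remark}\label{rmk:E}
The set $\cE$ contains the following admissible parameters.
\begin{itemize}
\item[(i)] All of them, if $G$ is bounded.
\item[(ii)] In an orthant or other simple cone, those that satisfy the Dupuis--Williams condition \cite{DuW} that all fluid paths are attracted to the origin. This follows from the exponential Lyapunov function of Budhiraja and Lee \cite{BL}. The stability assumption of \cite{LR21} is a special case \cite{BD}.
\item[(iii)] In an orthant with $J\le3$, all those for which the RBM is positive recurrent, because the Dupuis--Williams condition is then necessary (see \cite{BDH} and the references there).
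\end{itemize}
\end{remark}

\section{Main results}\label{sec:main}

\subsection{Analyticity of the stationary distribution}\label{sec:analytic}

A map into a Banach space is real analytic if near each point it is the sum of a norm convergent power series.

\begin{theorem}\label{thm:main}
The set $\cE$ is open. For each $\theta\in\cE$ the RBM has a unique stationary distribution $\pi_\theta$, and $\pi_\theta$ has a density. For each $\theta_0\in\cE$ there is $\ve>0$ such that this density is a real analytic function of $\theta$ near $\theta_0$, with values in $L^1(G,e^{\ve|x|}dx)$.
\end{theorem}

In particular, $\theta\mapsto\pi_\theta(f)$ is real analytic on $\cE$ for every Borel function $f$ of polynomial growth. This includes all moments and the probabilities of all Borel sets. To describe the derivative, define the boundary measures
\[
\nu_{\theta,i}(\cdot):=\E^\theta_{\pi_\theta}\int_0^1 1\{Z(t)\in\cdot\}\,dL_i(t).
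\]

\begin{theorem}\label{thm:formula}
Let $\theta_0$ and $\ve$ be as in Theorem \ref{thm:main}, and let $f$ be Borel with $|f(x)|\le Ce^{\ve|x|}$. Then $u:=\int_0^\infty(P^{\theta_0}_tf-\pi_{\theta_0}(f))\,dt$ belongs to $C(G)\cap W^{2,p}_{\rm loc}(G\setminus\N)$. For every direction $\zeta=(\dot a,\dot b,\dot R)$,
\[
\frac{d}{ds}\pi_{\theta_0+s\zeta}(f)\Big|_{s=0}
=\int_G\Big(\tfrac12\tr(\dot aD^2u)+\ip{\dot b,\nabla u}\Big)d\pi_{\theta_0}
+\sum_{i\in\I}\int_{F_i}\ip{\dot d_i,\nabla u}\,d\nu_{\theta_0,i},
\]
and the integrals converge absolutely.
\end{theorem}

The full Taylor series is given in \eqref{eq:series}. Both theorems are proved in Section \ref{sec:proof}.

\subsection{Sensitivities in terms of the derivative process}\label{sec:pathwise}

In \cite[Theorem 3.8]{LR21}, $G$ is a simple cone and $\alpha\mapsto\theta(\alpha)$ is a $C^1$ curve on an open set $U\subset\R$. The hypotheses are that the $d_i$ are linearly independent, that they satisfy the Dupuis--Ishii conditions for a well-defined Lipschitz Skorokhod map (continuously in $\alpha$), that the coefficients have H\"older derivatives, and that $b$ lies in the interior of the cone generated by the $-d_i$. The RBM $Z^\alpha$ and its derivative process $\mathcal J^\alpha$ then have a unique joint stationary distribution. Let $(Z^\alpha(\infty),\mathcal J^\alpha(\infty))$ have this distribution.

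\begin{theorem}\label{thm:pathwise}
Assume the hypotheses of \cite[Theorem 3.8]{LR21}, and let $f\in C^1(G)$ have bounded gradient. Then $F(\alpha):=\E f(Z^\alpha(\infty))$ is continuously differentiable on $U$, and for every $\alpha\in U$,
\[
F'(\alpha)=\E\big[f'(Z^\alpha(\infty))\mathcal J^\alpha(\infty)\big].
\]
If the curve is of class $C^k$, $k\le\infty$, or real analytic, then so is $F$.
\end{theorem}

\subsection{Positive recurrence is not sufficient}\label{sec:sharp}

\begin{theorem}\label{thm:example}
For every $\beta>0$ there are an unbounded polygon $G\subset\R^2$ with three sides, a matrix $R$ and a bounded $C^1$ function $f$ with bounded gradient such that the following holds. For each $\alpha\in(-1,1)$ the parameter $\theta(\alpha):=(\mathrm{Id},(-\alpha^2,0),R)$ is admissible, and the RBM is positive recurrent with a unique stationary distribution, but
\[
\limsup_{\alpha\to0}|\alpha|^{-\beta}\,|\pi_{\theta(\alpha)}(f)-\pi_{\theta(0)}(f)|=\infty.
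\]
\end{theorem}

\section{Local estimates and a Harnack inequality}\label{sec:local}

Throughout this section $\theta$ is admissible. No recurrence is assumed until Section \ref{sec:proof}.

\subsection{Tangent cones}

Let $\F:=\{\I(x):x\in G\}$ and $\F_2:=\{I\in\F:|I|\ge2\}$. For $I\in\F$ set
\[
G_I:=\bigcap_{i\in I}\{\ell_i\ge0\},\qquad H_I:=\bigcap_{i\in I}\{\ell_i=0\},\qquad \rho_I(x):=\dist(x,H_I),
\]
with $G_\emptyset=H_\emptyset=\R^J$. The set $G_I$ is a cone about each point of $H_I$, and it agrees with $G$ near any $x$ with $\I(x)=I$. Hence its index sets are the members of $\F$ contained in $I$, and $\theta$ (with the columns $d_i$, $i\in I$) is admissible for $G_I$. On $G_I$ we have $\rho_I\asymp\sum_{i\in I}\ell_i$, $\ell_i\le\rho_I$ for $i\in I$, and $\rho_K\le\rho_I$ for $K\subseteq I$. If $I\in\F_2$, then $H_I$ has codimension at least two. Put $\I(x,r):=\{i:\ell_i(x)\le r\}$.

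\begin{lem}\label{lem:geom}
There is $c_0\in(0,1)$ with the following properties.
\begin{itemize}
\item[(i)] If $I\in\F$ and $x\in G_I\setminus H_I$, then $\{i\in I:\ell_i(x)\le c_0\rho_I(x)\}$ is contained in some $K\in\F$ with $K\subsetneq I$.
\item[(ii)] If $x\in G$ and $0<r\le c_0$, then $\I(x,r)$ is contained in a member of $\F$. Each minimal such member $I$ satisfies $\rho_I(x)<r/c_0$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), we may dilate and translate along $H_I$, so that $x$ lies in a fixed compact subset of $G_I\setminus H_I$. At each point of this set, the indices $i\in I$ with $\ell_i=0$ form a member of $\F$ strictly contained in $I$, and the other $\ell_i$, $i\in I$, are bounded below nearby. Compactness gives (i).

If $\bigcap_{i\in K}F_i=\emptyset$, then $\sum_{i\in K}\ell_i$ is positive on $G$. An affine function that is bounded below on a polyhedron attains its infimum, so this sum is bounded away from zero. This gives the first claim in (ii), for small $c_0$. The second follows from (i).
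\end{proof}

Set $r_0:=c_0/10$ and
\[
\delta(x):=1\wedge\min_{I\in\F_2}\rho_I(x),\qquad Q_x:=B(x,r_0\delta(x)).
\]
The function $\delta$ is $1$-Lipschitz, and its zero set in $G$ is $\N$. By Lemma \ref{lem:geom}(ii), $\I(x,10r_0\delta(x))$ has at most one element for $x\in G\setminus\N$.

\subsection{Exit times and occupation times}

The next inequality is known \cite{BEK,DW,KaW}. We include its short proof.

\begin{lem}\label{lem:osc}
For the RBM in $G_I$ and all $s\le t$,
\[
\osc_{[s,t]}Z+|L(t)-L(s)|\le C\osc_{[s,t]}X.
\]
The constant $C$ is locally uniform in $R$.
\end{lem}

\begin{proof}
We use induction on $|I|$, the case $I=\emptyset$ being trivial. Let $C'\ge1$ work for all smaller members of $\F$, and let $\omega>\osc_{[s,t]}X$. Let $t'$ be the first time in $[s,t]$ at which $\rho_I(Z)\ge2C'\omega/c_0$, with $t'=t$ if there is none. The increment of $\ip{\eta_I,Z}$ over $[s,t']$ is at most $C\omega$. By \eqref{eq:eta}, $|L(t')-L(s)|\le C\omega$, which also bounds the oscillation of $Z$ there. After $t'$, and until $Z$ has moved a distance $2C'\omega$, it meets only faces in a smaller member of $\F$, by Lemma \ref{lem:geom}(i). By induction it moves at most $C'\omega$ during that time. So it never moves that far, and the induction hypothesis applies on all of $[t',t]$.
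\end{proof}

For $s>0$ let $G^s:=\{x:\min_i\ell_i(x)\ge s\}$.

\begin{lem}\label{lem:basic}
There are $C$ and $\ve_*\in(0,1)$ such that the following hold for $x\in G$, $r\le c_0$, $y\in B(x,r)$ and $\tau:=\tau(x,r)$.
\begin{itemize}
\item[(i)] $\E_y\tau\le Cr^2$, $\E_y|L(\tau)|\le Cr$, and $\P_x(\tau\le tr^2)\le Ct$ for $t>0$. In particular, $\E_x\tau\ge cr^2$.
\item[(ii)] $\E_y\int_0^\tau|f(Z)|\,dt\le Cr^{2-J/p}\norm{f}_{L^p(B(x,r))}$ for every Borel $f$.
\item[(iii)] $\P_x(Z\text{ is in }G^{\ve_*r}\text{ at some time before }\tau\wedge r^2)\ge1/4$.
\item[(iv)] The laws of $Z(\tau)$ under $\P_y^{(a,b,R)}$ and $\P_y^{(a,0,R)}$ are within $Cr$ in total variation.
\end{itemize}
\end{lem}

\begin{proof}
Choose $I\in\F$ containing $\I(x,r)$, and let $\eta_\emptyset$ be any unit vector. Before $\tau$, the increments of $\ip{\eta_I,Z}$ are at least those of $\ip{\eta_I,X}$. So in each time interval of length $r^2$ the RBM leaves the ball with conditional probability at least $c$, and $\E_y\tau\le Cr^2$. The rest of (i) follows from Lemma \ref{lem:osc} and Doob's inequality.

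For (ii) it is enough to consider smooth $f\ge0$ supported within distance $2r$ of $x$, with the norm taken over $\R^J$. Let $v$ be the Newtonian potential with $\frac12\tr(aD^2v)=-f$. Since $p>J$, H\"older's inequality gives $|\nabla v|\le Cr^{1-J/p}\norm{f}_{L^p}$ on the ball. Apply It\^o's formula to $v$ and use (i).

For (iii), let $s=\ve_*r$. It\^o's formula for $s^2e^{-\ell_i/s}$, whose gradient is at most $s$, gives
\[
\E_x\int_0^\tau1\{\ell_i(Z)\le s\}\,dt\le C(s^2+sr)\le C\ve_*r^2 .
\]
Fix $t<1$ with $\P_x(\tau\le tr^2)\le1/2$. The probability that $\tau>tr^2$ and $Z$ avoids $G^s$ during $[0,tr^2]$ is at most $C\ve_*/t$, which is less than $1/4$ for small $\ve_*$.

By Girsanov's theorem, the relative entropy of the two laws stopped at $\tau$ is at most $\frac12\ip{b,a^{-1}b}\E_y\tau\le Cr^2$. Pinsker's inequality gives (iv).
\end{proof}

By (ii) and approximation, It\^o's formula holds up to time $\tau$ for functions in $W^{2,p}(B(x,r))$. Such functions are $C^1$ because $p>J$.

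\subsection{Harmonic functions}

By \emph{data} we mean a tuple $\f=(f,g_1,\dots,g_N)$ of Borel functions. Define
\[
A^\f(t):=\int_0^t1\{Z\notin\N\}\Big(f(Z)\,ds+\sum_ig_i(Z)\,dL_i\Big),
\]
and define $\bar A^\f$ in the same way with $|f|$ and $|g_i|$. A locally bounded Borel function $u$ on an open set $O\subset G$ is a \emph{mild solution} for $\f$ in $O$ if
\begin{equation}\label{eq:mild}
u(x)=\E_x\big[u(Z(\sigma))+A^\f(\sigma)\big]
\end{equation}
for all $x\in O$ and all bounded stopping times $\sigma$ such that $Z([0,\sigma])$ lies in a nonrandom compact subset of $O$. If $\f=0$ we call $u$ \emph{harmonic}. By the strong Markov property, the expectation of a bounded function of $Z(\tau_O)$ is harmonic in $O$. In $G^\circ$ a harmonic function is smooth and satisfies $\A_\theta u=0$.

\begin{prop}\label{prop:harnack}
Let $u$ be harmonic in $B(x,4r)$, where $r\le r_0$. If $u\ge0$, then
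\[
\sup_{B(x,r)}u\le C\inf_{B(x,r)}u.
\]
Consequently, there is $\ve_0>0$ such that, for $u$ of any sign, $\osc_{B(x,s)}u\le C(s/r)^{\ve_0}\osc_{B(x,4r)}u$ for $s\le r$.
\end{prop}

\begin{proof}
Let $u\ge0$. The set $B(x,2r)\cap G^{\ve_*r}$ is convex, and it is nonempty by Lemma \ref{lem:basic}(iii). The values of $u$ on it are comparable, by the interior Harnack inequality. Applying Lemma \ref{lem:basic}(iii) at $y$, we obtain
\begin{equation}\label{eq:weak}
u(y)\ge c\,u(z),\qquad y\in B(x,r),\quad z\in B(x,2r)\cap G^{\ve_*r}.
\end{equation}
Fix such a $z$ and let $m:=\inf_{B(x,r)}u$, so $u(z)\le Cm$. Let $s\le r$ and $y'\in B(x,2r)\cap G^{\ve_*s}$. By convexity, $y'+t(z-y')$ is at distance at least $\ve_*\max(s,tr)$ from $\partial G$ for $t\in[0,1]$. A chain of $O(1+\log(r/s))$ interior balls along this segment gives $u(y')\le C(r/s)^km$ for a constant $k$.

Let $\Phi(t):=\sup_{B(x,t)}u$. Given $r\le t<t'\le2r$ and $y\in B(x,t)$, put $s:=(t'-t)/4$ and choose $y'\in B(y,2s)\cap G^{\ve_*s}$. Applying \eqref{eq:weak} to $\Phi(t')-u$ in $B(y,4s)$ gives $u(y)\le(1-c)\Phi(t')+c\,u(y')$. Hence
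\[
\Phi(t)\le(1-c)\Phi(t')+C\big(r/(t'-t)\big)^km .
\]
Iterate along $t_j:=r(2-\lambda^j)$, where $\lambda<1$ and $\lambda^k>1-c$. Since $\Phi(2r)<\infty$, we get $\Phi(r)\le Cm$. The oscillation estimate follows by applying the inequality to $\sup u-u$ and $u-\inf u$ and iterating.
\end{proof}

\section{Two exponents at an edge}\label{sec:cone}

Fix an admissible $\theta_0=(a_0,b_0,R_0)$ and $I\in\F_2$. In this section we work in the cone $G_I$. The \emph{driftless RBM} is the one with parameter $(a_0,0,R_0)$. The main result of the section is the following.

\begin{prop}\label{prop:gap}
There are exponents $0<\gamma_I^-<\gamma_I^+<1$ and a neighborhood of $\theta_0$ with the following properties.
\begin{itemize}
\item[(i)] For each $\theta$ in the neighborhood there are $r_1>0$ and $C$ such that, for $x\in G_I$, $0<s\le r\le r_1$ and $T:=\inf\{t:\rho_I(Z(t))>r\}$,
\[
\E_x^\theta\int_0^T1\{\rho_I(Z)\le s\}\Big(dt+s\sum_idL_i\Big)\le Cs^2(r/s)^{\gamma_I^-}.
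\]
\item[(ii)] If $z\in H_I$ and $u$ is harmonic in $B(z,r)$ for the driftless RBM, then
\[
\osc_{B(z,s)}u\le C(s/r)^{\gamma_I^+}\osc_{B(z,r)}u,\qquad s\le r.
\]
\end{itemize}
\end{prop}

Letting $s\downarrow0$ in (i) recovers the fact that the local times do not charge $H_I$ \cite{RW}. We place the origin in $H_I$, and call a function \emph{invariant} if it is unchanged by translations along $H_I$. The law of the RBM commutes with these translations. Moreover, $r^{-1}Z(r^2\cdot)$ is an RBM with parameter $(a,rb,R)$.

\subsection{The escape exponent}

Let $\psi(x):=\ip{\eta_I,x}+\ve\rho_I(x)$, where $\eta_I$ is chosen for $R_0$. We take $\ve>0$ so small that $\ip{d_i,\nabla\psi}>0$ off $H_I$ for each column $d_i$, $i\in I$, of $R_0$. The function $\psi$ is invariant and homogeneous of degree one, and $\psi\asymp\rho_I$ on $G_I$. Let
\[
T_s^+:=\inf\{t:\psi(Z(t))>s\},\qquad T_s^-:=\inf\{t:\psi(Z(t))\le s\}.
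\]
The argument for Lemma \ref{lem:basic}(i) shows that, for $\theta$ near $\theta_0$ or near $(a_0,0,R_0)$, and $s\le1$,
\begin{equation}\label{eq:Tplus}
\E_xT_s^+\le Cs^2,\qquad \E_x\Big[\osc_{[0,T_s^+]}Z+|L(T_s^+)|\Big]\le Cs.
\end{equation}
For $s\in(0,1)$ define
\[
q_\theta(s):=\inf_{\psi(x)=s}\P_x^\theta(T_1^+<T_{s/2}^-),\qquad q:=q_{(a_0,0,R_0)},\qquad
\mu:=\inf_{0<s<1}\frac{\log q(s)}{\log s}.
\]

\begin{lem}
We have $q>0$, $0\le\mu<1$ and $q(s)\le s^\mu$.
\end{lem}

\begin{proof}
Since $H_I$ has codimension at least two, $\tr(a_0D^2\psi)\ge c/\psi$ off $H_I$. As $\nabla\psi$ is bounded, for $\gamma<1$ close to $1$ we have
\[
\tr(a_0D^2\psi^\gamma)=\gamma\psi^{\gamma-1}\Big(\tr(a_0D^2\psi)-(1-\gamma)\frac{\ip{\nabla\psi,a_0\nabla\psi}}{\psi}\Big)\ge0 .
\]
The boundary terms in It\^o's formula are nonnegative too. So for the driftless RBM, $\psi^\gamma(Z)$ stopped at $T_1^+\wedge T_{s/2}^-$ is a bounded submartingale. This gives $q(s)\ge s^\gamma-(s/2)^\gamma$, and letting $s\downarrow0$ gives $\mu\le\gamma$. The other claims follow from the definition of $\mu$.
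\end{proof}

We now show that (i) holds with any exponent larger than $\mu$.

\begin{proof}[Proof of Proposition \ref{prop:gap}(i) for any $\gamma_I^-\in(\mu,1)$]
Write $\gamma=\gamma_I^-$ and choose $s_0$ with $q(s_0)>s_0^\gamma$. The law of the RBM is weakly continuous in $(x,\theta)$. Indeed, Lemma \ref{lem:osc} gives tightness, and any limit point satisfies Definition \ref{def:rbm} and so is identified by uniqueness. The event $\{T_1^+<T_{s_0/2}^-\}$ is open in path space, and $\{\psi=s_0\}$ is compact modulo $H_I$. Therefore $q_\theta(s_0)>s_0^\gamma$ for $\theta$ near $(a_0,0,R_0)$.

Let $\theta$ be near $\theta_0$. By scaling, for all small $r$ the RBM started on $\{\psi=s_0r\}$ passes the level $r$ before reaching $s_0r/2$ with probability at least $s_0^\gamma$. Use this at the successive levels $2s/s_0^k$. For small $r>2s$ we find that, from $\{\psi=2s\}$, the RBM passes $r$ before returning to $s$ with probability at least $c(s/r)^\gamma$. So the expected number of passages from $\{\psi\le s\}$ to $\{\psi=2s\}$ begun before $T_r^+$ is at most $C(r/s)^\gamma$. This bound is trivial if $s\le r\le2s$. By \eqref{eq:Tplus}, each passage contributes at most $Cs^2$ to the integral. Since $\psi\asymp\rho_I$, the claim follows.
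\end{proof}

\subsection{Oscillation of harmonic functions}

For the rest of this section the RBM is driftless. By scaling, Proposition \ref{prop:harnack} holds in $G_I$ for all radii. The following lemma produces the gap between the two exponents.

\begin{lem}\label{lem:gain}
There is $\ve_1>0$ such that, for every bounded invariant Borel function $\phi$ on $\{\psi=1\}$, the function $v(x):=\E_x\phi(Z(T_1^+))$ satisfies
\[
\osc_{\{\psi\le s\}}v\le Cs^{\mu+\ve_1}\osc\phi,\qquad s\le1.
\]
\end{lem}

\begin{proof}
The function $v$ is invariant, and harmonic in $\{\psi<1\}$. If $\mu=0$, the claim follows from Proposition \ref{prop:harnack}. So assume $\mu>0$. We may also assume that $v=0$ on $H_I$ and $|\phi|\le1$.

The set $\{\psi=s\}\cap G_I\cap H_I^\perp$ is compact and connected, because $G_I\cap H_I^\perp$ is a pointed convex cone. Proposition \ref{prop:harnack} and scaling therefore give the following statement, with a constant independent of $s$:
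\begin{equation}\label{eq:sphere}
\begin{gathered}
\text{a nonnegative invariant harmonic function in }\{s/2<\psi<2s\}\\
\text{has comparable values on }\{\psi=s\}.
\end{gathered}
\end{equation}
In particular, $\P_x(T_1^+<T_{s/2}^-)\le Cq(s)\le Cs^\mu$ when $\psi(x)=s\le1/2$.

Let $h(x):=\P_x(T_1^+<T_0^-)$, which is positive and harmonic in $\{0<\psi<1\}$. If $\psi(x)=s\le1/2$, then on $\{T_1^+<T_0^-\}$ there is $k\ge0$ with $T_{2^{-k}s}^-<T_1^+<T_{2^{-k-1}s}^-$. By the strong Markov property,
\begin{equation}\label{eq:h}
h(x)\le C\sum_{k\ge0}(2^{-k}s)^\mu\le Cs^\mu .
\end{equation}
Since $v$ vanishes on $H_I$, we have $|v|\le h$. Moreover, both $g=v$ and $g=h$ satisfy
\begin{equation}\label{eq:killed}
g(x)=\E_x\big[g(Z(T_s^+));\,T_s^+<T_0^-\big],\qquad 0<\psi(x)\le s<1.
\end{equation}

Let $m_k$ and $M_k$ be the infimum and supremum of $v/h$ on $\{0<\psi<2^{-k}\}$. Let $\xi$ be the value of $v/h$ at some point of $\{\psi=2^{-k-1}\}$. Apply \eqref{eq:sphere} to $h$, $v-m_kh$ and $M_kh-v$. On that level set we obtain
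\[
v-m_kh\ge c(\xi-m_k)h,\qquad M_kh-v\ge c(M_k-\xi)h.
\]
By \eqref{eq:killed} these inequalities extend to $\{0<\psi\le2^{-k-1}\}$. Hence $M_{k+1}-m_{k+1}\le(1-c)(M_k-m_k)$.

Finally, $v$ is harmonic across $H_I$, so $0=v(0)=\E_0v(Z(T_s^+))$ for every $s<1$. This forces $m_k\le0\le M_k$. Thus $|v|\le2(1-c)^kh$ on $\{\psi<2^{-k}\}$, and \eqref{eq:h} completes the proof.
\end{proof}

Fix exponents with $\mu<\gamma_I^-<\gamma_I^+<\min(1,\mu+\ve_1)$.

\begin{proof}[Proof of Proposition \ref{prop:gap}(ii)]
We may take $z=0$, $r=1$, $u(0)=0$ and $\osc u\le1$. We first show that there is $\varrho\in(0,1/2)$ such that
\begin{equation}\label{eq:tangent}
|u(x+y)-u(x)|\le C|y|,\qquad x\in G_I,\ y\in H_I,\ |x|,|y|\le\varrho.
\end{equation}
This is the usual difference quotient argument \cite[Section 5.3]{CC}. For $y\in H_I$ the function $\Delta_yu:=u(\cdot+y)-u$ is harmonic. Suppose $|\Delta_yu|\le C|y|^\beta$ near the origin, as is true for $\beta=0$. Proposition \ref{prop:harnack} then gives $|\Delta_y\Delta_yu|\le C|y|^{\beta+\ve_0}$ on a smaller ball. Iterate the identity $\Delta_yu=\frac12\Delta_{2y}u-\frac12\Delta_y\Delta_yu$ until the increment has a fixed size. This yields $|\Delta_yu|\le C|y|^{\min(1,\beta+\ve_0)}$ on a still smaller ball, provided $\beta+\ve_0\ne1$. We may assume that $1/\ve_0$ is not an integer, so finitely many steps prove \eqref{eq:tangent}.

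Let $x^\perp$ be the orthogonal projection of $x$ onto $H_I^\perp$. For small $s$, let $\omega(s)$ be the oscillation of $u$ on $G_I\cap H_I^\perp\cap\{\psi\le s\}$. For $x$ in this set, \eqref{eq:Tplus} gives $\E_x\sup_{t\le T_s^+}|Z(t)|\le Cs$, and so $\P_x(\tau(0,\varrho)\le T_s^+)\le Cs$. With \eqref{eq:tangent}, this shows that
\[
u(x)=\E_xu\big(Z(T_s^+\wedge\tau(0,\varrho))\big)=\E_xu\big(Z(T_s^+)^\perp\big)+O(s).
\]
Lemma \ref{lem:gain}, rescaled, now gives $\omega(\lambda s)\le C\lambda^{\mu+\ve_1}\omega(s)+Cs$ for $\lambda\le1$. Fix $\lambda$ with $C\lambda^{\mu+\ve_1}\le\frac12\lambda^{\gamma_I^+}$. Since $\gamma_I^+<1$, iteration gives $\omega(s)\le Cs^{\gamma_I^+}$. Together with \eqref{eq:tangent}, this proves (ii).
\end{proof}

\section{Weighted estimates for the oblique derivative problem}\label{sec:weighted}

We return to $G$. Fix an admissible $\theta_0$ and a neighborhood $\cO$ of it, consisting of admissible parameters, in which Proposition \ref{prop:gap}(i) holds for all $I\in\F_2$. For $\theta\in\cO$ the local times do not charge $\N$.

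\subsection{Weights and function spaces}

Choose $\gamma_I\in(\gamma_I^-,\gamma_I^+)$ for $I\in\F_2$, and put $\gamma_I:=0$ for the other $I\in\F$. Define numbers $\beta_I$, $I\in\F_2$, recursively by $\sum_{K\in\F_2,\,K\subseteq I}\beta_K=\gamma_I$. For $x\in G$ and $0<r\le1$ let
\[
w(x,r):=\prod_{K\in\F_2}\big((\rho_K(x)\vee r)\wedge1\big)^{\beta_K}.
\]
For $x\notin\N$ this does not depend on $r\le\delta(x)$, and we call the common value $w(x)$. Note that $w(x,1)=1$, and that $w(y)\asymp w(x)$ if $|y-x|\le\delta(x)/2$.

Given $M\ge2$, we say that $r\le1$ is \emph{$M$-regular for $x$, of type $I\in\F$}, if $\rho_I(x)\le r/M$ and $\ell_i(x)>Mr$ for all $i\notin I$. In that case $\rho_K(x)\le r/M$ for $K\subseteq I$, and $\rho_K(x)>Mr$ for all other $K\in\F$. Hence
\begin{equation}\label{eq:wscale}
w(x,s)=(s/r)^{\gamma_I}w(x,r),\qquad r/M\le s\le r.
\end{equation}
If no $\ell_i(x)$ lies in $(c_0r/M,Mr]$, then $r$ is $M$-regular, by Lemma \ref{lem:geom}(ii) applied to $\I(x,c_0r/M)$. So for every $x$,
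\begin{equation}\label{eq:irregular}
\text{the irregular scales lie in $N$ intervals of the form }[t,M^2t/c_0].
\end{equation}
The derivative of $\log w(x,r)$ in $\log r$ is bounded, and it equals $\gamma_I\in[0,1)$ at a regular scale of type $I$. A regular scale $r>\delta(x)$ has its type in $\F_2$. It follows that, for some $\gamma_*>0$ and all $s\le r\le1$,
\begin{equation}\label{eq:w}
c\le\frac{w(x,r)}{w(x,s)}\le C\frac rs,\qquad w(x,r)\le C(r\vee\delta(x))^{\gamma_*},\qquad w(x)\ge c\,\delta(x).
\end{equation}

Call a Borel function $V\ge1$ on $G$ \emph{moderate} if $V(x)\le CV(y)$ whenever $|x-y|\le1$. Fix such a $V$. For $x\in G\setminus\N$, and data with $f\in L^p_{\rm loc}(G\setminus\N)$ and $g_i\in W^{1,p}_{\rm loc}(G\setminus\N)$, put
\[
[f]_x:=\delta(x)^{-J/p}\norm{f}_{L^p(Q_x)},\qquad
|\f|_x:=\delta(x)^2[f]_x+\sum_i\big(\delta(x)[g_i]_x+\delta(x)^2[\nabla g_i]_x\big).
\]
We use the continuous version of $g_i$. Morrey's inequality gives $\delta(x)\sup_{Q_x}|g_i|\le C|\f|_x$. Let $\Y$ be the Banach space of such data, and $\X$ the space of $u\in C(G)\cap W^{2,p}_{\rm loc}(G\setminus\N)$, for which the following norms are finite:
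\[
\norm{\f}_\Y:=\sup_{x\notin\N}\frac{|\f|_x}{w(x)V(x)},\qquad
\norm{u}_\X:=\sup_G\frac{|u|}{V}+\sup_{x\notin\N}\frac{\delta(x)[\nabla u]_x+\delta(x)^2[D^2u]_x}{w(x)V(x)}.
\]
We write $(f,0)$ for data with all $g_i=0$, and $\e:=(1,0)$. For any parameter $\zeta$, admissible or not, the definitions and \eqref{eq:w} give
\begin{equation}\label{eq:bounded}
\norm{\cL_\zeta u}_\Y\le C|\zeta|\,\norm{u}_\X,\qquad \norm{(f,0)}_\Y\le C\sup_G|f|/V.
\end{equation}

\subsection{Integrability along the RBM}

This subsection uses only the lower bounds $\gamma_I>\gamma_I^-$.

\begin{prop}\label{prop:int}
For each $\theta\in\cO$ there are $r_2\in(0,c_0r_0]$ and $C$ with the following property. If $O\subset G$ is open and $|\f|_z\le w(z)$ for all $z\in O\setminus\N$, then
\begin{equation}\label{eq:int}
\E_y\bar A^\f(\tau(x,r)\wedge\tau_O)\le Cw(x,r),\qquad x\in O,\ r\le r_2,\ y\in B(x,r).
\end{equation}
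The same holds with $w$ replaced throughout by $w^\lambda$, if $\lambda<1$ is close enough to $1$.
\end{prop}

\begin{proof}
The last claim follows from the first, since $w^\lambda$ is the weight built from the exponents $\lambda\gamma_I$. By Lemma \ref{lem:geom}(ii), it suffices to prove \eqref{eq:int} for each $I\in\F$ and all $(x,r)$ with $\I(x,r/r_0)\subseteq I$. We use induction on $|I|$.

If $|I|\le1$, then $\delta(x)\ge r/r_0$. Thus $B(x,r)\subseteq Q_x$ and $w(x,r)=w(x)$, and \eqref{eq:int} follows from Lemma \ref{lem:basic}(i) and (ii) applied to $Q_x$.

Let $I\in\F_2$. We may assume that $I$ is minimal among the members of $\F$ containing $\I(x,r/r_0)$. Then $\rho_I\le C_1r$ on $B(x,2r)$, where $C_1:=2+1/(c_0r_0)$, and $G$ agrees with $G_I$ on this ball. We take $r_2\le r_1/C_1$. For $k\ge0$ let
\[
\Sigma_k:=\{2^{-k-1}C_1r\le\rho_I\le2^{-k}C_1r\},\qquad s_k:=r_02^{-k}r.
\]
Let $z\in\Sigma_k\cap B(x,r)$. Then $\ell_i(z)>r\ge s_k/r_0$ for $i\notin I$, and $s_k/r_0\le c_0\rho_I(z)$. By Lemma \ref{lem:geom}(i), $\I(z,s_k/r_0)$ lies in a smaller member of $\F$. So the induction hypothesis applies to $B(z,s_k)$ when $z\in O$. Also,
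\begin{equation}\label{eq:wshell}
w(z,s_k)\le C2^{-k\gamma_I}w(x,r).
\end{equation}
Indeed, for $K\subseteq I$ we have $\rho_K(z)\vee s_k\asymp2^{-k}r$ and $\rho_K(x)\vee r\asymp r$. For the other $K$ we have $\rho_K(x)>10r$, and so $\rho_K(z)\asymp\rho_K(x)$.

Define successive \emph{runs} as follows. A run starts at the first visit to $\Sigma_k$ after the end of the previous run, provided this happens before $\tau(x,r)\wedge\tau_O$. If it starts at $z$, it ends on leaving $B(z,s_k)$. Each run has conditional mean duration at least $cs_k^2$, and takes place in $B(x,2r)\cap\{\rho_I\le2^{1-k}C_1r\}$. By Proposition \ref{prop:gap}(i), the expected number of runs is at most $C2^{k\gamma_I^-}$. By induction and \eqref{eq:wshell}, the part of a run before $\tau_O$ contributes at most $C2^{-k\gamma_I}w(x,r)$ to $\bar A^\f$ in conditional mean. The runs cover all visits to $\Sigma_k$, and the sets $\Sigma_k$ cover $B(x,r)\setminus\N$. Summing over $k$ proves \eqref{eq:int}, because $\gamma_I>\gamma_I^-$.
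\end{proof}

\begin{lem}\label{lem:moment}
For $\theta\in\cO$ and $t\ge0$ there is $C_t$ such that
\[
\E_x\sup_{s\le t}V(Z(s))\le C_tV(x),\qquad \E_x\bar A^\f(t)\le C_tV(x)\norm{\f}_\Y .
\]
\end{lem}

\begin{proof}
Let $\sigma_0=0$, and let $\sigma_{n+1}$ be the exit time from $B(Z(\sigma_n),r_2)$ after $\sigma_n$. By Lemma \ref{lem:basic}(i), for each $k$ there is $\lambda$ with $\sup_x\E_xe^{-\lambda\sigma_1}\le e^{-k}$. Hence
\begin{equation}\label{eq:steps}
\P_x(\sigma_n\le t)\le e^{\lambda t-kn}.
\end{equation}
On $[\sigma_n,\sigma_{n+1}]$ we have $V(Z)\le C^{n+1}V(x)$. By Proposition \ref{prop:int}, the increment of $\bar A^\f$ over this interval has conditional mean at most $C^{n+1}V(x)\norm{\f}_\Y$. Take $e^k>C$ and sum over $n$.
\end{proof}

\subsection{Regularity of mild solutions}

The upper bounds $\gamma_I<\gamma_I^+$ enter here. We need the following consequence of classical elliptic theory, which is proved in the Appendix.

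\begin{lem}\label{lem:flat}
Let $u$ be a mild solution in $G$ for $\f\in\Y$ and the parameter $\theta_0$. Then $u$ is continuous on $G\setminus\N$ and lies in $W^{2,p}_{\rm loc}(G\setminus\N)$. With $d_i$ denoting the columns of $R_0$,
\begin{equation}\label{eq:strong}
\A_{\theta_0}u+f=0\ \text{ a.e.},\qquad \ip{d_i,\nabla u}+g_i=0\ \text{ on }F_i\setminus\N .
\end{equation}
Moreover, for $x\notin\N$ and $B:=B(x,2r_0\delta(x))$,
\[
\delta(x)[\nabla u]_x+\delta(x)^2[D^2u]_x\le C\Big(\osc_Bu+\sup_{z\in B}|\f|_z\Big).
\]
\end{lem}

\begin{prop}\label{prop:reg}
If $u$ is a mild solution in $G$ for $\f\in\Y$ and the parameter $\theta_0$, then
\[
\norm{u}_\X\le C\big(\sup_G|u|/V+\norm{\f}_\Y\big).
\]
\end{prop}

\begin{proof}
Assume that $|u|\le V$ and $\norm{\f}_\Y\le1$. Fix $x\in G$, and let $\omega(r)$ be the oscillation of $u$ on the closure of $B(x,r)$. We claim that
\begin{equation}\label{eq:camp}
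\omega(r)\le CV(x)w(x,r),\qquad r\le1,
\end{equation}
with $C$ independent of $x$. By \eqref{eq:w} this gives continuity at the points of $\N$, and Lemma \ref{lem:flat} then gives the proposition.

The proof of \eqref{eq:camp} is a Campanato iteration. For $r\le r_2$ let $\tilde u(y):=\E_y^{(a_0,0,R_0)}u(Z(\tau(x,r)))$. This function is harmonic in $B(x,r)$ for the driftless RBM, and its oscillation is at most $\omega(r)$. By \eqref{eq:mild}, Lemma \ref{lem:basic}(iv) and Proposition \ref{prop:int},
\[
|u-\tilde u|\le Cr\,\omega(r)+CV(x)w(x,r)\quad\text{on }B(x,r).
\]
Let $M\ge8$, and suppose that $r$ is $M$-regular of type $I\in\F_2$. Then $G$ agrees with $G_I$ on $B(x,r)$, and some $z\in H_I$ satisfies $|z-x|\le r/M$. Apply Proposition \ref{prop:gap}(ii) to $\tilde u$ on $B(z,3r/M)\subset B(z,r/2)$. This gives
\[
\omega(r/M)\le C(M^{-\gamma_I^+}+r)\,\omega(r)+CV(x)w(x,r),
\]
with $C$ independent of $M$. Fix $M$ large, and then $r_3\le r_2$ small, so that the coefficient of $\omega(r)$ is at most $\frac12M^{-\gamma_I}$ for all $I\in\F_2$ and $r\le r_3$.

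Put $\Omega(r):=\omega(r)/(V(x)w(x,r))$ and consider the scales $r=r_3M^{-k}$, $k\ge0$. At a regular scale with type in $\F_2$, \eqref{eq:wscale} gives $\Omega(r/M)\le\frac12\Omega(r)+C$. At any other regular scale, $\Omega(r/M)\le\Omega(r)$. At an irregular scale, $\Omega(r/M)\le C\Omega(r)$ by \eqref{eq:w}. By \eqref{eq:irregular}, the number of these irregular scales is bounded independently of $x$. Since $\Omega\le C$ on $[r_3,1]$, it follows that $\Omega$ is bounded, which is \eqref{eq:camp}.
\end{proof}

\subsection{It\^o's formula across the edges}

The space $\X$ was built from $\theta_0$. The next result shows that it can be used for all nearby parameters.

\begin{prop}\label{prop:ito}
For $\theta\in\cO$, $u\in\X$, $x\in G$ and $t\ge0$,
\[
P_t^\theta u(x)-u(x)=\E_x^\theta A^{\cL_\theta u}(t).
\]
\end{prop}

\begin{proof}
It is enough to show that each $x_0\in G$ has a neighborhood in which $u$ is a mild solution for $-\cL_\theta u$. The strong Markov property then gives \eqref{eq:mild} for $\sigma=t\wedge\tau(x,n)$, and Lemma \ref{lem:moment} allows us to let $n\to\infty$. For $x_0\notin\N$ the claim is It\^o's formula for $W^{2,p}$ functions.

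Let $x_0\in\N$ and $I:=\I(x_0)$. Choose $r\le r_2$ with $\I(x_0,4r)=I$, and let $O:=B(x_0,r)$. Constants may now depend on $x_0$ and $u$. Choose $v\in\R^J$ with $\ip{n_i,v}>0$ for $i\in I$, and put $u^\ve:=u(\cdot+\ve v)$. For small $\ve>0$ we have $u^\ve\in W^{2,p}(B(x_0,2r))$. So $u^\ve$ is a mild solution in $O$ for $-\cL_\theta u^\ve$.

Let $z\in O\setminus\N$, and write $\delta=\delta(z)$ and $s=\delta\vee\ve$. For $y\in Q_z+\ve v$ and $K\in\F_2$ we have $\rho_K(y)\asymp\rho_K(z)\vee\ve$. For $K\subseteq I$ this holds because $\rho_K\asymp\sum_{i\in K}\ell_i$, and for other $K$ both sides are bounded above and below. Hence $\delta(y)\asymp s$ and $w(y)\asymp w(z,s)$, and a bounded number of the balls $Q_y$ cover $Q_z+\ve v$. Using Morrey's inequality, \eqref{eq:w} and $p>J$, we obtain
\[
\sup_{Q_z}|\nabla u^\ve|\le C\frac{w(z,s)}{s}\le C\frac{w(z)}{\delta},\qquad
[D^2u^\ve]_z\le C\Big(\frac s\delta\Big)^{J/p}\frac{w(z,s)}{s^2}\le C\frac{w(z)}{\delta^2}.
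\]
Thus $|\cL_\theta(u^\ve-u)|_z\le Cw(z)$ on $O\setminus\N$, uniformly in $\ve$. Since translation is continuous in $L^p$, the left side tends to zero uniformly where $\delta(z)$ is bounded below. As $w\le C\delta^{\gamma_*}$, for each $\lambda<1$ we get
\[
\sup_{z\in O\setminus\N}w(z)^{-\lambda}|\cL_\theta(u^\ve-u)|_z\to0\quad\text{as }\ve\downarrow0.
\]
Also $u^\ve\to u$ uniformly on $O$. Proposition \ref{prop:int}, with the weight $w^\lambda$, now lets us pass to the limit in \eqref{eq:mild}.
\end{proof}

\section{Analyticity of the stationary distribution}\label{sec:proof}

In this section we prove Theorems \ref{thm:main} and \ref{thm:formula}. Fix $\theta_0\in\cE$.

\subsection{A Lyapunov function}

\begin{lem}\label{lem:V}
There are a moderate function $V$ and $\ve,\kappa>0$ such that $V(x)\ge ce^{\ve|x|}$ and $P_1^{\theta_0}V\le e^{-\kappa}V+C$.
\end{lem}

\begin{proof}
Let $V_0(x):=\E_xe^{\kappa T_D}<\infty$, with $D$ and $\kappa$ as in the definition of $\cE$. If $W$ is an independent one-dimensional Brownian motion, then $(Z,W)$ is an RBM in $G\times\R$ with an admissible parameter, and
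\[
e^{\sqrt{2\kappa}\,y}V_0(x)=\E_{(x,y)}\exp\big(\sqrt{2\kappa}\,W(T_D)\big).
\]
Truncating the exponential exhibits this function as an increasing limit of bounded nonnegative harmonic functions in $(G\setminus D)\times\R$. By Proposition \ref{prop:harnack}, $V_0(x)\le CV_0(x')$ whenever $|x-x'|\le1$ and both points are at distance at least $2$ from $D$. In particular, $V_0$ is bounded on $\{2\le\dist(\cdot,D)\le3\}$.

Let $D':=\{x\in G:\dist(x,D)\le2\}$. Put $V:=V_0$ off $D'$ and $V:=1$ on $D'$. Then $V$ is moderate. The Markov property gives $\E_x[V(Z(1));T_{D'}>1]\le e^{-\kappa}V(x)$. The strong Markov property at $T_{D'}$ and Lemma \ref{lem:moment} give $\E_x[V(Z(1));T_{D'}\le1]\le C$.

If $\dist(x,D)\ge nr_2$ with $n\ge1$, then $T_D\ge\sigma_n$. By \eqref{eq:steps} with $k=2$, $\P_x(T_D>n/\lambda)\ge1/2$. Hence $V$ grows at least exponentially.
\end{proof}

From now on, $\X$ and $\Y$ are defined with this $V$. We also need a minorization. For any admissible parameter, compact set $D\subset G$ and closed ball $B_*\subset G^\circ$, there is $c>0$ such that
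\begin{equation}\label{eq:minor}
P_1(x,\cdot)\ge c\,\mathrm{Leb}(\cdot\cap B_*),\qquad x\in D.
\end{equation}
Indeed, by Lemma \ref{lem:basic}(iii) the RBM reaches a fixed compact subset of $G^\circ$ before time $1/2$ with probability at least $1/4$. After that we use the transition density of Brownian motion with drift killed on leaving $G^\circ$, which is continuous and positive.

\begin{lem}\label{lem:harris}
Let $\theta\in\cO$, and suppose that $P_1^\theta W\le\lambda W+C$ for some $\lambda\in(0,1)$ and some Borel function $W\asymp V$. Then $\theta\in\cE$, there is a unique stationary distribution $\pi_\theta$, $\pi_\theta(V)<\infty$, and
\begin{equation}\label{eq:erg}
|P_t^\theta f-\pi_\theta(f)|\le Ce^{-ct}V\qquad\text{whenever }|f|\le V.
\end{equation}
\end{lem}

\begin{proof}
The sublevel sets of $W$ are bounded. Hence $P_1W\le\lambda'W$ off a compact set, for some $\lambda'<1$. The process $(\lambda')^{-n}W(Z(n))$ is a supermartingale until $Z(n)$ enters that set, so $\theta\in\cE$. Harris' theorem \cite[Theorem 1.2]{HM} states that the drift inequality, together with a minorization on the sublevel sets of $W$, gives a unique $P_1$-invariant probability $\pi_\theta$, with $\pi_\theta(W)<\infty$ and \eqref{eq:erg} for integer $t$. The minorization is \eqref{eq:minor}. By uniqueness $\pi_\theta P_t=\pi_\theta$ for all $t$, and Lemma \ref{lem:moment} extends \eqref{eq:erg} to all $t$.
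\end{proof}

\subsection{The Poisson equation}

When Lemma \ref{lem:harris} applies, define
\[
\Pi_\theta(\f):=\E_{\pi_\theta}^\theta A^\f(1)=\pi_\theta(f)+\sum_i\nu_{\theta,i}(g_i),\qquad \f\in\Y.
\]
By Lemma \ref{lem:moment} the integrals converge absolutely and $\Pi_\theta$ is a bounded functional. By Lemma \ref{lem:V}, this applies to $\theta_0$. Write $\Pi:=\Pi_{\theta_0}$.

\begin{prop}\label{prop:poisson}
The formula $S\f(x):=\lim_{t\to\infty}\big(\E_x^{\theta_0}A^\f(t)-t\,\Pi(\f)\big)$ defines a bounded operator $S:\Y\to\X$. The function $S\f$ satisfies \eqref{eq:strong} for the data $\f-\Pi(\f)\e$.
\end{prop}

\begin{proof}
Let $u_t(x):=\E_xA^\f(t)-t\Pi(\f)$. By stationarity $\pi_{\theta_0}(u_s)=0$, and by Lemma \ref{lem:moment}, $|u_s|\le CV\norm{\f}_\Y$ for $s\le1$. Since $u_{t+s}-u_t=P_tu_s$, \eqref{eq:erg} shows that $u_t/V$ converges uniformly, and that $|S\f|\le CV\norm{\f}_\Y$. For a stopping time $\sigma\le t$,
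\[
u_t(x)=\E_x\big[u_{t-\sigma}(Z(\sigma))+A^\f(\sigma)-\sigma\Pi(\f)\big].
\]
Letting $t\to\infty$ shows that $S\f$ is a mild solution for $\f-\Pi(\f)\e$. Now apply Proposition \ref{prop:reg} and Lemma \ref{lem:flat}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:formula}}

Let $\theta=\theta_0+\zeta\in\cO$ and $\lambda\in\R$. Define $\cL_{\zeta,\lambda}u:=\cL_\zeta u-\lambda(u,0)$. By \eqref{eq:bounded}, $\cL_{\zeta,\lambda}S$ has norm at most $C(|\zeta|+|\lambda|)$ on $\Y$. For small $(\zeta,\lambda)$ and $\f\in\Y$ we may therefore set
\[
\f_{\zeta,\lambda}:=\sum_{n\ge0}(\cL_{\zeta,\lambda}S)^n\f,\qquad u_{\zeta,\lambda}:=S\f_{\zeta,\lambda},\qquad c_{\zeta,\lambda}:=\Pi(\f_{\zeta,\lambda}).
\]
These are real analytic in $(\zeta,\lambda)$. Write $u=u_{\zeta,\lambda}$. Then $\f_{\zeta,\lambda}=\f+\cL_{\zeta,\lambda}u$ and $\cL_\theta=\cL_{\theta_0}+\cL_\zeta$, so
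\[
\cL_\theta u+\f-\lambda(u,0)-c_{\zeta,\lambda}\e=\cL_{\theta_0}u+\f_{\zeta,\lambda}-c_{\zeta,\lambda}\e .
\]
By Proposition \ref{prop:poisson}, the interior component of the right side vanishes almost everywhere, and its $i$th boundary component vanishes on $F_i\setminus\N$. Its additive functional is therefore zero, and Proposition \ref{prop:ito} gives
\begin{equation}\label{eq:key}
P_t^\theta u(x)-u(x)=c_{\zeta,\lambda}t+\lambda\int_0^tP_s^\theta u(x)\,ds-\E_x^\theta A^\f(t).
\end{equation}
In this section we need only $\lambda=0$.

\emph{Step 1: nearby parameters are exponentially recurrent.} Take $\f=(V,0)$. Since $V$ is moderate, Lemma \ref{lem:basic}(i) gives $P_t^{\theta_0}V\ge cV$ for all small $t$. With \eqref{eq:erg}, this shows that for $T\ge1$,
\[
u_{0,0}=\int_0^\infty\big(P_t^{\theta_0}V-\pi_{\theta_0}(V)\big)dt\ge c'V-T\pi_{\theta_0}(V)-Ce^{-cT}V,
\]
where $c'>0$ does not depend on $T$. Fix $T$ large. Since $|u_{\zeta,0}-u_{0,0}|\le C|\zeta|V$, for small $\zeta$ the function $W:=u_{\zeta,0}+T\pi_{\theta_0}(V)$ satisfies $W\asymp V$. By \eqref{eq:key}, $t\mapsto P_t^\theta W(x)$ is absolutely continuous, with derivative
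\[
c_{\zeta,0}-P_t^\theta V(x)\le C-cP_t^\theta W(x).
\]
Hence $P_1^\theta W\le e^{-c}W+C$, and Lemma \ref{lem:harris} applies to $\theta$. In particular, $\cE$ is open.

\emph{Step 2: the series.} For any $\f\in\Y$, integrate \eqref{eq:key}, with $t=1$ and $\lambda=0$, against $\pi_\theta$. The left side integrates to zero, so $\Pi_\theta(\f)=c_{\zeta,0}$. That is, for all small $\zeta$,
\begin{equation}\label{eq:series}
\Pi_{\theta_0+\zeta}=\sum_{n\ge0}\Pi\,(\cL_\zeta S)^n .
\end{equation}
The $n$th term is a homogeneous polynomial of degree $n$ in $\zeta$, with norm at most $C(C|\zeta|)^n$ in the dual of $\Y$.

Restrict \eqref{eq:series} to data $(f,0)$ with $f/V$ bounded. If $f=0$ almost everywhere then $\norm{(f,0)}_\Y=0$, so $\pi_\theta$ has a density. By \eqref{eq:bounded}, $\theta\mapsto\pi_\theta$ is real analytic with values in the dual of $\{f:f/V\in L^\infty\}$. Its values lie in the closed subspace $L^1(G,V\,dx)$, and hence so do its Taylor coefficients, which are limits of difference quotients. Since $V\ge ce^{\ve|x|}$, this proves Theorem \ref{thm:main}. The term $n=1$ in \eqref{eq:series}, with $u=S(f,0)$, gives Theorem \ref{thm:formula}. \qed

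\section{Sensitivities in terms of the derivative process}\label{sec:proofpath}

\begin{proof}[Proof of Theorem \ref{thm:pathwise}]
Under the hypotheses, the RBM exists in a simple cone, so $\theta(\alpha)$ is admissible \cite{RW,TW}. By Remark \ref{rmk:E}(ii), $\theta(\alpha)\in\cE$. The claims on the regularity of $F$ now follow from Theorem \ref{thm:main}.

To identify $F'$, fix $x\in G$ and let $m_t(\alpha):=t^{-1}\int_0^tP_s^{\theta(\alpha)}f(x)\,ds$. We use three facts from \cite[Section 9, equation (9.1) and the proof of Lemma 9.1]{LR21}. Each $m_t$ is differentiable on $U$. The derivatives $m_t'$ are bounded on compact subsets of $U$, uniformly in $t$. And for every $\alpha\in U$,
\[
\lim_{t\to\infty}m_t'(\alpha)=\E\big[f'(Z^\alpha(\infty))\mathcal J^\alpha(\infty)\big].
\]
Consider the Abel means
\[
F_\lambda(\alpha):=\lambda\int_0^\infty e^{-\lambda t}P_t^{\theta(\alpha)}f(x)\,dt=\int_0^\infty\lambda^2te^{-\lambda t}m_t(\alpha)\,dt,\qquad\lambda>0.
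\]
We may differentiate under the last integral, so $F_\lambda'(\alpha)$ has the same limit, as $\lambda\downarrow0$, as $m_t'(\alpha)$ has as $t\to\infty$.

Fix $\alpha_0\in U$, and apply Section \ref{sec:proof} with $\theta_0=\theta(\alpha_0)$, $\f=(f,0)$ and $\zeta=\zeta(\alpha):=\theta(\alpha)-\theta_0$. By \eqref{eq:key}, the derivative of $e^{-\lambda t}P_t^\theta u_{\zeta,\lambda}(x)$ in $t$ is $e^{-\lambda t}(c_{\zeta,\lambda}-P_t^\theta f(x))$. By \eqref{eq:erg}, $P_t^\theta u_{\zeta,\lambda}(x)$ is bounded in $t$. Integrating over $(0,\infty)$, we get for small $\lambda>0$ and $\alpha$ near $\alpha_0$,
\[
F_\lambda(\alpha)=c_{\zeta(\alpha),\lambda}+\lambda u_{\zeta(\alpha),\lambda}(x).
\]
The right side is an analytic function of $(\zeta,\lambda)$ near $(0,0)$, and it equals $F(\alpha)$ when $\lambda=0$. Hence $F_\lambda'(\alpha_0)\to F'(\alpha_0)$ as $\lambda\downarrow0$. Comparing the two limits completes the proof.
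\end{proof}

\section{A counterexample under positive recurrence}\label{sec:example}

We cut the vertex off a wedge in which the reflection points strongly toward the vertex. The harmonic function used below is that of Varadhan and Williams \cite{VW}.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Choose $k\in(2,3)$ with $4(k-2)<\beta$, and let $\omega:=(k-1)\pi/6$. Identify $\R^2$ with $\mathbb C$, and let
\[
G:=\{x:|\arg x|\le\pi/6,\ x_1\ge1\}.
\]
On the side $F_0\subset\{x_1=1\}$ take $d_0=(1,0)$. On the sides $F_\pm\subset\{\arg x=\pm\pi/6\}$ take $d_\pm=(-\sin\omega,\mp\cos\omega)$. At either vertex the matrix in Definition \ref{def:adm} is
\[
\begin{pmatrix}1&-\sin\omega\\ 1/2&\cos(k\pi/6)\end{pmatrix}.
\]
Its first column and second row are positive, so the parameters are admissible. Write $t=\alpha^2$, and let $\A_t=\frac12\Delta-t\partial_1$.

Let $H:=(\operatorname{Re}x^k)^{1/k}$. Since $\operatorname{Re}x^k$ has zero Laplacian and gradient $k|x|^{k-1}(\cos((k-1)\arg x),-\sin((k-1)\arg x))$, on $G$ we have
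\[
H\asymp|x|,\qquad|\nabla H|\asymp\partial_1H\asymp1,\qquad\ip{d_\pm,\nabla H}=0\text{ on }F_\pm,\qquad H\Delta H=(1-k)|\nabla H|^2.
\]
Fix $h_0>\max_{F_0}H$. If $g$ is smooth and vanishes on $(-\infty,h_0]$, then It\^o's formula for $g(H)$ has no boundary terms, and
\begin{equation}\label{eq:gH}
\A_tg(H)=\tfrac12|\nabla H|^2\Big(g''(H)+\frac{1-k}{H}g'(H)\Big)-t\,\partial_1H\,g'(H).
\end{equation}

First take $g\ge0$ with $g(h)=h^2$ for large $h$. Since $k>2$, we get $\A_tg(H)\le-c+C1_D$ for a compact set $D$. So $T_D$ has finite mean, and the long run expected fraction of time spent in $D$ is positive. A vague limit point $\pi$ of the time averaged laws is therefore nonzero. By the Feller property $\pi P_s\le\pi$, and equality holds since the masses agree. Thus a stationary distribution $\pi_t$ exists. By \eqref{eq:minor} it has full support. It is unique, since otherwise there would be two mutually singular ones, contradicting \eqref{eq:minor}.

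Next take $g'\in C_c^\infty(h_0,\infty)$, so that $\pi_t(\A_tg(H))=0$. Let $m_t$ be the image of $|\nabla H|^2\pi_t$ under $H$. The image of $\partial_1H\,\pi_t$ is $\phi_tm_t$, where $\phi_t\asymp1$ uniformly in $t$. By \eqref{eq:gH}, $m_t'=((1-k)/h-2t\phi_t)m_t$ in the sense of distributions on $(h_0,\infty)$. Hence on that interval $m_t$ has the density
\[
c_t\,h^{1-k}\exp\Big(-2t\int_{h_0}^h\phi_t(s)\,ds\Big).
\]
The masses of the $m_t$ are bounded and $t\le1$, so the constants $c_t$ are bounded. By full support, $c_t>0$ for $t=0$.

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. The functions $f_t:=\chi(t^2H)$ are bounded in the Banach space $C_b^1(G)$. For small $t>0$ the formula for the density gives
\[
\pi_0(f_t)\ge ct^{2(k-2)},\qquad\pi_t(f_t)\le Ce^{-c/t}.
\]
So the norm of $\pi_t-\pi_0$ in the dual of $C_b^1(G)$ is at least $c|\alpha|^{4(k-2)}$. Since $4(k-2)<\beta$, the uniform boundedness principle provides the required $f$.
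\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:flat}}

All balls in this proof meet at most one face. On a small ball $B(y,r)$, Lemma \ref{lem:basic}(i) and (ii) show that $u$ is within $O(r)$ of the harmonic function $\E_\cdot u(Z(\tau(y,r)))$. That function is continuous by Proposition \ref{prop:harnack}, so $u$ is continuous on $G\setminus\N$. On a ball in $G^\circ$, choose $v\in W^{2,p}$ with $\A_{\theta_0}v=-f$. By It\^o's formula $u-v$ is harmonic, hence smooth. So $u\in W^{2,p}_{\rm loc}(G^\circ)$ and $\A_{\theta_0}u=-f$.

Near a point of $F_i\setminus\N$, make an affine change of variables so that $a_0$ is the identity and the face is $\{x_J=0\}$. Let $u^\ve$, $f^\ve$ and $g^\ve$ be the mollifications of $u$, $f$ and $g_i$ in the variables $x_1,\dots,x_{J-1}$ only. By translation invariance, $u^\ve$ is locally a mild solution for the mollified data. All its tangential derivatives are bounded, so the interior equation shows that $\frac12\partial_J^2u^\ve+b_J\partial_Ju^\ve$ is in $L^p$ up to the face. Solving this ordinary differential equation in $x_J$, we find that $\partial_Ju^\ve$ and $\partial_J^2u^\ve$ are in $L^p$ up to the face. The same argument applies to $\partial_ju^\ve$ for $j<J$. Hence $u^\ve\in W^{2,p}$ up to the face.

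Let $y$ lie on the face and let $\sigma:=1\wedge\tau(y,r)$ with $r$ small. Comparing It\^o's formula with \eqref{eq:mild} gives
\[
\E_y\int_0^\sigma\big(\ip{d_i,\nabla u^\ve}+g^\ve\big)(Z)\,dL_i=0.
\]
The integrand is continuous. Also $L_i(\sigma)>0$ almost surely, since up to time $\sigma$ the coordinate $Z_J$ is a one-dimensional RBM started at zero. As $r$ is arbitrary, $\ip{d_i,\nabla u^\ve}+g^\ve=0$ at $y$.

Since $\ip{d_i,n_i}>0$, the local estimate of Agmon, Douglis and Nirenberg \cite[Section 15]{ADN} applies. On concentric half-balls $B'\subset B''$ of fixed radii it gives, for every constant $m$,
\[
\norm{u^\ve-m}_{W^{2,p}(B')}\le C\big(\norm{u^\ve-m}_{L^p(B'')}+\norm{f^\ve}_{L^p(B'')}+\norm{g^\ve}_{W^{1,p}(B'')}\big).
\]
Letting $\ve\downarrow0$ shows that $u\in W^{2,p}(B')$, that $u$ satisfies the same estimate, and that \eqref{eq:strong} holds. Finally, rescale by $\delta(x)\le1$, which keeps the drift bounded, and cover $Q_x$ by boundedly many interior balls and half-balls whose enlargements lie in $B$. This gives the stated bound. \qed

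\end{document}
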